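\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{counterexample}{Counterexample}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ab}{\mathsf{AbFg}}
\newcommand{\Grp}{\mathsf{Group}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\newcommand{\dsae}{d_{\mathrm{sae}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title{Interleavings over the integers}
\author{Claude}
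\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over a field, the isometry theorem reads the interleaving distance between two persistence modules off their barcodes. Over the integers there is no direct sum decomposition into intervals, and an interleaving is a solution to a system of quadratic Diophantine equations. We prove that the interleaving distance between constructible persistence modules of finitely generated abelian groups is nevertheless \emph{computable}. The same holds for diagrams in the stable homotopy category. The integer problem is NP-hard, and its analogues for nilpotent groups of class two and for simply connected spaces are undecidable.

We also determine how much of the distance is visible in the saecular barcode of Ghrist and Henselman-Petrusek. This barcode is stable in every Puppe exact category and, in its coset form, for arbitrary groups. Over the integers the resulting distance is the largest stable one, and it can be evaluated in polynomial time.

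Computability comes from a local-global principle for interleavings. It rests on a factorization of every interleaving over a field into slides and additions of bars.
\end{abstract}

\section{Framework}

\begin{quote}
\textbf{intervallum} \emph{(intervall\=\i, n.)} : the ground between two palisades; a distance; a lapse of time.
\end{quote}

A \emph{chain diagram} is a functor $f:\R\to\E$. Two chain diagrams are compared by their \emph{interleaving distance} $d_I$, which measures the shift of parameter needed to map each into the other compatibly. For finite-dimensional vector spaces, the isometry theorem identifies $d_I$ with the bottleneck distance between barcodes \cite{CEH,CCGGO,Les}. Two basic facts of applied topology follow: barcodes are stable, and $d_I$ can be computed.

Integer homology and homotopy groups lie outside this theory. Patel \cite{Pat} defined a persistence diagram with values in a Grothendieck group, and McCleary and Patel \cite{MP} proved it stable. For finitely generated abelian groups, however, that diagram records only ranks. Ghrist and Henselman-Petrusek \cite{GH} then constructed the \emph{saecular decomposition}, a canonical filtration with interval factors, which retains torsion and makes sense for nonabelian groups. Their work describes one diagram at a time. It does not say how to compare two, and so leaves both stability and computation open.

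Computation is the harder question. The unknowns in an integer interleaving are integer matrices, and the conditions on them are quadratic. General systems of this kind are undecidable \cite{Mat}. No classification of the diagrams is available, and it is not enough to solve the equations at each prime.

The main result of this work is that the equations can be decided. We show that the rational interleavings between two barcodes are covered by finitely many polynomial families, up to rescaling the bars. Within one family, $p$-adic solutions glue to an integer solution unless they are obstructed by a class in a finite group. We then prove stability of the saecular barcode, which supplies an efficiently computable lower bound for $d_I$.

\section{Results}
\label{sec:results}

All chain diagrams below are \emph{constructible}: they start at zero and change at finitely many critical values. In algorithmic statements the critical values are rational. Conventions are collected in \S\ref{sec:definitions}. We write $\Ab$ for the category of finitely generated abelian groups.

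\subsection{The interleaving distance is computable}

\begin{theorem}
\label{thm:main}
There is an algorithm that takes two chain diagrams $f,g:\R\to\Ab$ and returns $d_I(f,g)$, together with an optimal interleaving when the distance is finite. The same holds when $\Ab$ is replaced by the stable homotopy category of finite pointed simplicial complexes.
\end{theorem}

\subsection{Factorization over a field}

Let $\kk$ be a field. A \emph{list} is a finite sequence $x=(x_1,\dots,x_r)$ of pairs $x_i=(b_i,d_i)$, with $b_i\in\R$ and $b_i\le d_i\le\infty$. It determines the persistence module $V(x)=\bigoplus_i\kk_{[b_i,d_i)}$. Entries with $b_i=d_i$ contribute zero. We use three kinds of \emph{moves}, regarding an isomorphism as a $0$-interleaving.
\begin{itemize}
\item A \emph{slide of length $\delta$} joins two lists $x,y$ with the same number of entries and with $\|x_i-y_i\|_\infty\le\delta$. It is the direct sum of the standard $\delta$-interleavings of corresponding summands.
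\item A \emph{relabeling} is the isomorphism $V(x)\to V(y)$ given by a bijection between the nonzero summands that preserves their intervals.
\item An \emph{addition} is an automorphism $1+zE_{ij}$ of $V(x)$. Here $z\in\kk$, $i\ne j$, and $E_{ij}$ is a nonzero standard map from summand $j$ to summand $i$.
\end{itemize}
A \emph{word} $w$ is a composable sequence of moves in which the coefficients of the additions are independent variables $z$. If its slides have total length $\e$, then its composite $\Phi_w(z)$ is an $\e$-interleaving for every value of $z$. A \emph{scaling} $\tau\in(\kk^\times)^r$ is a diagonal automorphism of $V(x)$. It acts on interleavings by $\tau\cdot(\alpha,\beta)=(\alpha\tau,\tau^{-1}\beta)$.

\begin{theorem}
\label{thm:words}
For any lists $x,y$ and any $\e\ge0$ there is a finite set $\W$ of words from $x$ to $y$ such that, over every field, the $\e$-interleavings of $V(x)$ and $V(y)$ are exactly the pairs
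\[
\tau\cdot\Phi_w(z),\qquad w\in\W .
\]
For rational data, $\W$ can be computed from $x$, $y$, and $\e$.
\end{theorem}

\subsection{A local-global principle}

Let $f,g:\R\to\Ab$. Fix identifications $f\otimes\Q=V(x)$ and $g\otimes\Q=V(y)$, where $x$ has $r$ entries. For $w\in\W$ and a prime $p$, put
\[
D_p(w)=\left\{\tau\in(\Q_p^\times)^r:\
\begin{array}{l}
\text{for some $z$ over $\Q_p$, the pair $\tau\cdot\Phi_w(z)$ is induced}\\
\text{by an $\e$-interleaving of $f\otimes\Z_p$ and $g\otimes\Z_p$}
\end{array}\right\}.
\]
Given a positive integer $\ell$, let $\Gamma=\bigl((\Z/\ell)^\times/\{\pm1\}\bigr)^r$. Define $\rho_p:(\Q_p^\times)^r\to\Gamma$ one coordinate at a time. If $u\in\Z_p^\times$, then $\rho_p(p^vu)$ is the class congruent to $u$ modulo the $p$-part of $\ell$, and to $p^{-v}$ modulo the rest of $\ell$.

\begin{theorem}
\label{thm:localglobal}
There is an integer $\ell$, computable from $f$, $g$, and $\e$, for which the following are equivalent.
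\begin{enumerate}
\item The diagrams $f$ and $g$ are $\e$-interleaved.
\item There are a single word $w\in\W$ and elements $\tau_p\in D_p(w)$, one for each prime and almost all equal to $1$, such that $\prod_p\rho_p(\tau_p)=1$ in $\Gamma$.
\end{enumerate}
\end{theorem}

\subsection{Limits of computation}

To \emph{approximate $d_I$ within a factor $c$} is to return a value between $d_I$ and $c\,d_I$.

\begin{theorem}
\label{thm:limits}
\leavevmode
\begin{enumerate}
\item For diagrams in $\Ab$, it is NP-hard to approximate $d_I$ within any factor less than $3$. This holds even when all groups are free and all maps are injective.
\item No algorithm approximates $d_I$ within a factor less than $2$ for diagrams of finitely generated nilpotent groups of class at most two. The same is true in the pointed homotopy category of finite simply connected complexes.
\end{enumerate}
\end{theorem}

Thus ``abelian'' cannot be weakened to ``nilpotent'' in Theorem \ref{thm:main}, and ``stable'' cannot be weakened to ``simply connected.''

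\begin{remark}
We prove no useful bound on the running time in Theorem \ref{thm:main}, and we do not know whether the integer problem lies in NP.
\end{remark}

\subsection{Stability of the saecular barcode}

Let $\E$ be a Puppe exact (p-exact) category, for instance an abelian category. The saecular barcode of $f$ labels each bar $[b,d)$ by an object of $\E$. When $\E=\Grp$ we use the coset barcode of \cite{GH}, whose labels are sets of cosets.

Call two finite families of objects \emph{equivalent} if their members have finite filtrations which yield, in total, the same nonzero factors up to isomorphism and order. For $\Grp$, use nonempty sets in place of objects, and call two families equivalent if their products have the same cardinality.

\begin{definition}
\label{def:matching}
An \emph{$\e$-matching} between the saecular barcodes of $f$ and $g$ is a finite family of triples $(x_k,y_k,Z_k)$, where $x_k,y_k\in\R\times(\R\cup\{\infty\})$ and $\|x_k-y_k\|_\infty\le\e$, with the following property. For every $b<d$, the label of $f$ at $[b,d)$ is equivalent to the family $\{Z_k:x_k=(b,d)\}$, and the label of $g$ is equivalent to $\{Z_k:y_k=(b,d)\}$. The infimum of such $\e$ is $\dsae(f,g)$.
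\end{definition}

In words, one cuts the labels into subquotients and matches isomorphic pieces on nearby bars. Pieces of bars of length at most $2\e$ may be discarded.

\begin{theorem}
\label{thm:stability}
Let $\E$ be p-exact or $\Grp$. If $f$ and $g$ are $\e$-interleaved, then their saecular barcodes admit an $\e$-matching. Hence $\dsae\le d_I$.
\end{theorem}

\begin{theorem}
\label{thm:largest}
Let $\E$ be abelian or $\Grp$. Then $\dsae$ is the largest extended pseudometric on chain diagrams that depends only on the isomorphism types of the saecular labels and is bounded above by $d_I$. For $\E=\Ab$ it can be computed in polynomial time.
\end{theorem}

\section{Applications}

\subsection{Homology and homotopy}

\begin{corollary}
The interleaving distance between the integer persistent homology modules of two finite filtered simplicial complexes is computable. So is the distance between their persistent homotopy groups $\pi_n$, if the complexes are pointed and every stage is simply connected.
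\end{corollary}

Indeed, the groups and induced maps can be computed (for $\pi_n$, by \cite{Postnikov}), and Theorem \ref{thm:main} applies. The stable half of Theorem \ref{thm:main} concerns interleavings that commute up to stable homotopy. Every homology theory factors through the stable homotopy category, so this one computable number bounds the interleaving distances of all generalized homology theories from above. We make no claim of computability for the homotopy coherent distance of \cite{BlL}.

\begin{corollary}
Let $\gamma,\gamma'$ be monotone real functions on the simplices of a finite complex, with $\|\gamma-\gamma'\|_\infty\le\e$. Then the saecular barcodes of their sublevel filtrations are $\e$-matched, for homology with any coefficients and for every $\pi_n$ with $n\ge1$.
\end{corollary}

Here homotopy groups are based at a fixed vertex, and are taken to be trivial before it appears. The inclusions of sublevel sets give the interleaving required by Theorem \ref{thm:stability}. No finiteness or normality condition is placed on the groups.

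\subsection{Extension problems}

Both requirements in part 2 of Theorem \ref{thm:localglobal}, the trivial product and the single word, are needed.

\begin{counterexample}[The class in $\Gamma$]
For $u=1,2$ let $f^u$ be the diagram
\[
5\Z e_1\ \subset\ 5\Z^2\ \subset\ 5\Z^2+\Z(e_1+ue_2)\ \subset\ \Z^2\ \twoheadrightarrow\ \Z^2/\Z e_2
\]
with critical values $0,1,2,3,4$. An isomorphism $f^1\to f^2$ would preserve both coordinate axes of $\Z^2$, so it would have the form $\mathrm{diag}(\pm1,\pm1)$. No such matrix carries the line through $(1,1)$ to the line through $(1,2)$ modulo $5$. Yet $\mathrm{diag}(1,2)$ is an isomorphism over $\Z_5$, and the identity is one over every other $\Z_p$.
\end{counterexample}

\begin{counterexample}[Different words at different primes]
Let $f_t=6\langle e_i:i\le t\rangle\subset\Z^3$ for $t<10$, and let $f_t=\Z^3/\langle e_i:t\ge40-i\rangle$ for $t\ge20$. Define $g$ in the same way. For $10\le t<20$ put
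\[
f_t=6\Z^3+3\Z e_2+2\Z e_3,\qquad g_t=6\Z^3+3\Z e_1+2\Z e_2 .
\]
The transposition $(1\,2)$ gives a $1$-interleaving over $\Z_2$, the transposition $(2\,3)$ gives one over $\Z_3$, and the identity gives one at all other primes.

An integer $1$-interleaving would come from a matrix $A\in GL_3(\Z)$. The middle lattices force $A_{12}\not\equiv0\pmod2$ and $A_{23}\not\equiv0\pmod3$. The death times force $A_{13}=(A^{-1})_{13}=0$, and hence $A_{12}A_{23}=0$ by the cofactor formula. So no such interleaving exists.
\end{counterexample}

\subsection{Barcodes}

The next two examples explain the form of Theorem \ref{thm:stability}.

\begin{example}[Free bars absorb torsion]
Let $f$ equal $\Z$ on $[0,\infty)$. Let $g\subset f$ equal $n\Z$ on $[0,\delta)$ and $\Z$ afterwards. These diagrams are $\delta$-interleaved, but $g$ has an extra infinite bar $[\delta,\infty)$ with label $\Z/n$. A matching exists because $\{\Z\}$ is equivalent to $\{\Z,\Z/n\}$. Cancelling $\Z$ from this relation, as the Grothendieck group does, would erase all torsion. Definition \ref{def:matching} absorbs torsion only near a bar of positive rank.
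\end{example}

\begin{counterexample}[The normalized barcode is unstable]
The normalized barcode of \cite{GH} replaces each coset space by a cokernel. Let $f$ be $C_2\subset A_5$, with critical values $0,1$. Its normalized barcode has the single bar $[0,\infty)$. Insert a Klein four-group between $C_2$ and $A_5$ at time $1-\delta$. The new diagram is $\delta$-interleaved with $f$, and its normalized barcode has a second bar $[1-\delta,\infty)$.
\end{counterexample}

\section{Organization}

Earlier work and notation occupy \S\ref{sec:literature} and \S\ref{sec:definitions}. The factorization theorem is proved in \S\ref{sec:words}, the local-global principle in \S\ref{sec:localglobal}, and decidability in \S\ref{sec:decide}. The lower bounds appear in \S\ref{sec:limits}. Stability is proved in \S\ref{sec:stability}, independently of the preceding sections. Appendix \ref{sec:proofs} completes the proofs of Theorems \ref{thm:main}, \ref{thm:stability}, and \ref{thm:largest}.

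\section{Literature}
\label{sec:literature}

\emph{Computing interleavings.} Lesnick \cite{Les} reduced the interleaving problem over a field to quadratic equations and a finite set of candidate distances. The resulting varieties are studied in \cite{MM,ALMN}. Bjerkevik, Botnan, and Kerber \cite{BBK} proved NP-hardness for two parameters over a finite field. Our NP-hardness proof adapts theirs, with the $2$-adic valuation in place of the second parameter. The isomorphism problem over $\Z$, which is the case $\e=0$, falls under the algorithms of Grunewald and Segal for orbits of arithmetic groups \cite{GS}. For $\e>0$ the interleavings need not form an orbit, and we know of no earlier decision procedure. See \cite{DT} for recent algorithms on other aspects of integral persistence.
\medskip

\noindent\emph{Interpolation and vineyards.} Theorem \ref{thm:words} builds on the interpolation lemma \cite{CCGGO,CSGO}, in the Kan extension form used in \cite{MP}. Moving bars and changing bases when they collide is the idea behind vineyards \cite{CEM}. What we add is that these operations recover every interleaving, with all coefficients free.
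\medskip

\noindent\emph{Arithmetic.} Approximation followed by a class group obstruction is the classical pattern for comparing lattices in a genus \cite{CR}. To treat all primes at once we use the decidability theorems of Ax and Kochen \cite{AK} and Ax \cite{Ax}.
\medskip

\noindent\emph{Stability beyond fields.} The theorem of McCleary and Patel \cite{MP} is the image of Theorem \ref{thm:stability} in the Grothendieck group. Bergomi and Vertechi \cite{BV} prove stability for integer-valued rank functions. Stable real-weighted barcodes for finite groups attached to $\pi_1$ appear in \cite{Rank}. These results define multiplicities by subtraction, which is unavailable for the labels considered here. Our proof uses the factorization through an image due to Bauer and Lesnick \cite{BaL}. The monoid of modules up to common refinement was studied by Brookfield \cite{Bro}. Interleavings of persistent homotopy groups are studied in \cite{MZ}.

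\section{Definitions}
\label{sec:definitions}

\noindent\textbf{Chain diagrams.} All target categories have a zero object. A diagram $f$ is \emph{constructible} if there is a finite set $S\subset\R$ of critical values such that $f_t=0$ for $t<\min S$, and $f(s\le t)$ is invertible whenever $(s,t]$ misses $S$. As input to an algorithm, $f$ is given by $S$, the objects $f_s$, and the maps between consecutive ones. We write $t^-$ for a parameter slightly below $t$, and $\infty^-$ for a large real number.
\medskip

\noindent\textbf{Interleavings.} Put $f[\e]_t=f_{t+\e}$. An \emph{$\e$-interleaving} is a pair $\alpha:f\to g[\e]$, $\beta:g\to f[\e]$ whose two composites are the structure maps $\sigma_f:f\to f[2\e]$ and $\sigma_g:g\to g[2\e]$. We omit shifts when composing. An $\e$-interleaving and a $\delta$-interleaving compose to an $(\e+\delta)$-interleaving. The infimum of the $\e$ for which an interleaving exists is $d_I(f,g)$.
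\medskip

\noindent\textbf{Bars.} A \emph{point} is a pair $(b,d)\in\R\times(\R\cup\{\infty\})$. It is a \emph{bar} if $b<d$. We set $\infty+c=\infty$ and $|\infty-\infty|=0$. For an object $Z$, the diagram $Z_{[b,d)}$ is constant on $[b,d)$ and zero elsewhere. A map between two such diagrams with the same $Z$ is \emph{standard} if it is the identity wherever source and target are both nonzero. Standard maps give a $\delta$-interleaving between the diagrams of any two points at distance at most $\delta$.

Over a field, the space of maps between two interval modules is zero or is spanned by a standard map. A composite of standard maps is standard or zero. Nonzero maps exist in both directions only when the intervals agree. We allow vector spaces to be graded. Each entry of a list then carries a degree, and all maps and moves preserve degree.
\medskip

\noindent\textbf{Arithmetic categories.} We call an additive category $\E$ \emph{arithmetic} if it has an additive functor $A\mapsto A_\Q$ to finite-dimensional graded $\Q$-vector spaces such that
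\begin{enumerate}
\item each $\Hom(A,B)$ is finitely generated, and $\Hom(A,B)\otimes\Q\to\Hom(A_\Q,B_\Q)$ is bijective;
\item presentations of these groups, identities, composition, and the functor are computable.
\end{enumerate}
An interleaving \emph{over $\Z_p$} is an interleaving in the category with the same objects and with morphism groups $\Hom(A,B)\otimes\Z_p$. With this convention the sets $D_p(w)$ are defined for every arithmetic category.

\section{Factorization of interleavings}
\label{sec:words}

\begin{lemma}
\label{lem:gauss}
If $x$ has $r$ entries, then each automorphism of $V(x)$ is a product, in some order, of one scaling and at most $r^2$ additions.
\end{lemma}
\begin{proof}
Ignore the zero summands, and write the automorphism as a matrix $(\gamma_{ij})$ of maps between summands. Since $(\gamma^{-1}\gamma)_{11}=1$, some composite $(\gamma^{-1})_{1i}\gamma_{i1}$ is nonzero. Then $x_i=x_1$, and $\gamma_{i1}$ is invertible. After at most one row addition, $\gamma_{11}$ is invertible. Another $2(r-1)$ row and column additions clear the rest of the first row and column. Induct on $r$.
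\end{proof}

\begin{lemma}
\label{lem:slides}
Given $x,y,\e$, there are an integer $m$ and a finite set of slides such that every $\e$-interleaving of $V(x)$ and $V(y)$ is an alternating composite of $m+1$ isomorphisms and $m$ of these slides. Both are independent of the field, and computable for rational data.
\end{lemma}
\begin{proof}
The case $\e=0$ is clear, so let $\e>0$. Write $V=V(x)$ and $W=V(y)$, and let $(\alpha,\beta)$ be an interleaving. For $|a-a'|\le\e$ define
\[
H(a,a')=\{(u,u')\in V_a\oplus W_{a'}:\ \alpha_au=W(a'\le a+\e)u',\quad \beta_{a'}u'=V(a\le a'+\e)u\}.
\]
The structure maps of $V$ and $W$ make $H$ a functor on this strip, with the product order. For $0\le\theta\le\e$ put
\[
h^\theta_t=H(t+\theta,\ t+\e-\theta).
\]
The maps of $H$ give a $|\theta-\theta'|$-interleaving of $h^\theta$ and $h^{\theta'}$. These interleavings are compatible with composition for $\theta\le\theta'\le\theta''$. Now $h^0$ consists of the pairs $(u,\alpha u)$, and $h^\e$ of the pairs $(\beta u',u')$. Under the resulting identifications $h^0\cong V$ and $h^\e\cong W$, the interleaving between them is $(\alpha,\beta)$.

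Let $S$ be the set of finite endpoints in $x$ and $y$. The set $P=S\cup(S-\e)$ cuts $\R$ into cells, closed on the left. By naturality, $\alpha_a$ and $\beta_a$ depend only on the cell of $a$. Hence the spaces $H(a,a')$, and the maps between them, depend only on the cells of their arguments. The line defining $h^\theta$ changes cells at the $n=2|P|$ times
\[
s-\theta\quad\text{and}\quad s-\e+\theta\qquad(s\in P).
\]
Choose $0=\theta_0<\dots<\theta_m=\e$ to include every $\theta\in[0,\e]$ at which two of these times coincide.

On $[\theta_{k-1},\theta_k]$, number the times so that $t_1(\theta)\le\dots\le t_n(\theta)$. The inequalities are strict in the interior. The cells of $t+\theta$ and $t+\e-\theta$ are determined by $l=\#\{i:t_i(\theta)\le t\}$. So there is one sequence
\[
0=X_0\to X_1\to\dots\to X_n
\]
such that $h^\theta_t=X_l$ throughout this closed interval of $\theta$. All the structure maps and interleaving maps in this range are maps of the sequence.

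Decompose $X$ into interval summands $[i,j)$, with $1\le i<j\le n+1$, and set $t_{n+1}=\infty$. This identifies $h^\theta$ with $V(x(\theta))$, where $x(\theta)$ lists the pairs $(t_i(\theta),t_j(\theta))$. Each finite $t_i$ has slope $\pm1$. The interleaving of $h^{\theta_{k-1}}$ and $h^{\theta_k}$ is therefore the slide from $x(\theta_{k-1})$ to $x(\theta_k)$, of length $\theta_k-\theta_{k-1}$. The isomorphisms in the statement compare the two decompositions at each $\theta_k$.

Each $X_l$ has dimension at most $|x|+|y|$, so these lists have at most $n(|x|+|y|)$ entries. Their endpoints are among the $t_i(\theta_k)$, and their degrees occur in $x$ or $y$. This gives a finite set of slides that does not depend on $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:words}]
By uniqueness of barcodes, each isomorphism in Lemma \ref{lem:slides} is an automorphism followed by a relabeling. By Lemma \ref{lem:gauss}, the interleaving is then a composite of boundedly many moves and scalings, on lists drawn from a known finite set.

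A scaling that follows a move can be transferred to precede it. Across a slide, keep the same scalars. Across a relabeling, transport them by the bijection, using $1$ on zero summands. Across an addition, use
\[
\tau\,(1+zE_{ij})=(1+\tau_i\tau_j^{-1}zE_{ij})\,\tau .
\]
All the scalings thus combine into one scaling of $V(x)$, and only the coefficients of the additions change. Let $\W$ consist of all words from $x$ to $y$ of total length $\e$ within these bounds. Conversely, every $\tau\cdot\Phi_w(z)$ is a composite of interleavings of total length $\e$.
\end{proof}

\section{The local-global principle}
\label{sec:localglobal}

We prove Theorem \ref{thm:localglobal} for diagrams $f,g$ in any arithmetic category. Compute interval bases $f_\Q=V(x)$ and $g_\Q=V(y)$. The nonzero standard maps give coordinates
\[
\Hom(f_\Q,g_\Q[\e])\oplus\Hom(g_\Q,f_\Q[\e])=\Q^N .
\]
In these coordinates each $\Phi_w$ is a polynomial map with integer coefficients, and a scaling $\tau$ multiplies each coordinate by some $\tau_i^{\pm1}$. Given $\ell$, write
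\[
K_p=\{\tau\in(\Z_p^\times)^r:\tau\equiv1 \bmod \ell\Z_p\}.
\]

\begin{lemma}[Integrality is an open condition]
\label{lem:open}
There are a computable integer $\ell$ and open sets $U_p\subset\Q_p^N$ with the following properties.
\begin{enumerate}
\item Each $U_p$ is a finite union of cosets of a lattice, given by computable rational data. One has $K_p\cdot U_p=U_p$, and $U_p=\Z_p^N$ for $p\nmid\ell$.
\item An interleaving over $\Q_p$ is induced by one over $\Z_p$ iff it lies in $U_p$.
\item An interleaving over $\Q$ is induced by an interleaving of $f$ and $g$ iff it lies in every $U_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put
\[
\Lambda=\Hom(f,g[\e])\oplus\Hom(g,f[\e]),\qquad
\Lambda'=\Hom(f,f[2\e])\oplus\Hom(g,g[2\e]).
\]
A group of maps between constructible diagrams is the kernel of a homomorphism between finite sums of morphism groups of $\E$. It is therefore finitely generated and computable, and its formation commutes with tensoring by $\Q$ or $\Z_p$. In particular, the image $L$ of $\Lambda$ in $\Q^N$ is a lattice of full rank. A subscript $p$ on $\Lambda$, $\Lambda'$, or $L$ will denote tensoring by $\Z_p$. The interleavings are the zeros of
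\[
\Delta:\Lambda\to\Lambda',\qquad (\alpha,\beta)\mapsto(\beta\alpha-\sigma_f,\ \alpha\beta-\sigma_g).
\]

Choose positive integers $m,a$ such that $m$ kills the torsion of $\Lambda'$ and $a\Z^N\subset L\subset a^{-1}\Z^N$. Put $\ell=ma^2$. Let $U_p$ be the image in $\Q_p^N$ of
\[
\{\xi\in\Lambda_p:\Delta\xi\in m\Lambda'_p\}.
\]
Composition is bilinear, so this condition depends only on $\xi$ modulo $m\Lambda_p$. Thus $U_p$ is a computable union of cosets of $mL_p$ in $L_p$. It equals $\Z_p^N$ when $p\nmid\ell$. For $\tau\in K_p$ and $v\in L_p$ we have $\tau\cdot v-v\in\ell a^{-1}\Z_p^N\subset mL_p$. This proves assertion 1.

Suppose that $\Delta\xi\in m\Lambda'_p$ and that $\xi$ induces an interleaving over $\Q_p$. Then $\Delta\xi$ is torsion. The only torsion element of $m\Lambda'_p$ is zero, so $\xi$ is an interleaving. This proves the nontrivial direction of assertion 2.

Finally, let $v$ be a rational interleaving that lies in every $U_p$. It lies in every $L_p$, hence in $L$, so it is the image of some $\xi_0\in\Lambda$. It is also the image of an interleaving $\xi_p\in\Lambda_p$ for each $p$. The difference $\xi_p-\xi_0$ lies in the torsion of $\Lambda_p$, which is the $p$-primary torsion of $\Lambda$. The finite sum $\xi=\xi_0+\sum_p(\xi_p-\xi_0)\in\Lambda$ has image $\xi_p$ in each $\Lambda_p$. So $\Delta\xi$ vanishes in each $\Lambda'_p$, and $\Delta\xi=0$. This proves the nontrivial direction of assertion 3.
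\end{proof}

Consequently
\begin{equation}
\label{eq:Dp}
D_p(w)=\{\tau:\ \tau\cdot\Phi_w(z)\in U_p\text{ for some $z$ over }\Q_p\}.
\end{equation}
This set is invariant under $K_p$. If $p\nmid\ell$ it contains $1$, as one sees by taking $z=0$.

\begin{lemma}
\label{lem:class}
Every $\tau\in(\Q^\times)^r$ satisfies $\prod_p\rho_p(\tau)=1$. Conversely, suppose that the elements $\tau_p\in(\Q_p^\times)^r$ are almost all $1$ and that $\prod_p\rho_p(\tau_p)=1$. Then some $\tau\in(\Q^\times)^r$ lies in $\tau_pK_p$ for every $p$.
\end{lemma}
\begin{proof}
We may take $r=1$. The first assertion follows from the definition of $\rho_p$ when $\tau$ is $-1$ or a prime, and these generate $\Q^\times$. For the second, put $\tau=\prod_pp^{v_p(\tau_p)}$. Each $\tau_p/\tau$ is a $p$-adic unit, and these units define a residue class modulo $\ell$. Its image in $\Gamma$ is $\prod_p\rho_p(\tau_p/\tau)=1$, so the class is $\pm1$. Change the sign of $\tau$ if necessary.
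\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localglobal}]
Take $\ell$ from Lemma \ref{lem:open}. An interleaving of $f$ and $g$ induces a rational one, which has the form $\tau\cdot\Phi_w(z)$ by Theorem \ref{thm:words}. Then $\tau\in D_p(w)$ for every $p$. Put $\tau_p=1$ if $p\nmid\ell$ and $\tau\in(\Z_p^\times)^r$, and put $\tau_p=\tau$ otherwise. Lemma \ref{lem:class} gives $\prod_p\rho_p(\tau_p)=1$.

Conversely, let $w$ and $(\tau_p)$ be given. By Lemma \ref{lem:class} and invariance under $K_p$, one rational scaling $\tau$ lies in every $D_p(w)$. Let $q$ be the product of $\ell$ with the numerators and denominators of the $|\tau_i|$. For each $p\mid q$, the set of $z$ over $\Q_p$ with $\tau\cdot\Phi_w(z)\in U_p$ is open and nonempty. By the Chinese remainder theorem, $\Z[1/q]$ is dense in $\prod_{p\mid q}\Q_p$. Hence some $z$ with entries in $\Z[1/q]$ lies in all of these sets. For $p\nmid q$ we have $\tau\cdot\Phi_w(z)\in\Z_p^N=U_p$.

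The pair $\tau\cdot\Phi_w(z)$ is an interleaving for every value of $z$. We have chosen $z$ so that it lies in every $U_p$, so it comes from an interleaving of $f$ and $g$ by Lemma \ref{lem:open}.
\end{proof}

\section{The decision procedure}
\label{sec:decide}

Theorem \ref{thm:localglobal} still involves infinitely many primes, since primes that do not divide $\ell$ may contribute to the product in $\Gamma$. We control them with the following classical result.

\begin{theorem}[Ax and Kochen \cite{AK}, Ax \cite{Ax}]
\label{thm:ax}
There are algorithms that take a first-order sentence in the language of valued fields and
\begin{enumerate}
\item given a prime $p$, decide whether it holds in $\Q_p$;
\item decide whether it holds in $\Q_p$ for only finitely many $p$, and if so list those primes.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{thm:arithmetic}
In every arithmetic category, it is decidable whether two chain diagrams are $\e$-interleaved, for rational $\e$. The distance $d_I$ is computable, and is attained when finite.
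\end{theorem}
\begin{proof}
There are finitely many words, so fix $w\in\W$. Put $R_p=\rho_p(D_p(w))\subset\Gamma$. Let $R$ be the set of products $\prod_p\gamma_p$ with $\gamma_p\in R_p$ and almost all $\gamma_p=1$. Since $1\in D_p(w)$ for $p\nmid\ell$, the condition in Theorem \ref{thm:localglobal} says that $1\in R$. We compute $R$. Let $e$ be the order of $(\Z/\ell)^\times$.
\medskip

\noindent\underline{Claim 1.} Each $R_p$ is computable. \emph{Proof.} The set \eqref{eq:Dp} is defined by an explicit formula over $\Q_p$. So is each fiber of $\rho_p$, because $\rho_p(p^vu)$ depends only on $v$ modulo $e$ and on $u$ modulo $\ell\Z_p$. Apply part 1 of Theorem \ref{thm:ax}.
\medskip

Let $\lambda\in(\Z/e)^r$, and let $C$ be a cyclic subgroup of $(\Z/\ell)^\times$. Let $P(\lambda,C)$ be the set of primes $p\nmid\ell$ such that $p$ generates $C$ modulo $\ell$ and $D_p(w)$ has an element whose vector of valuations is congruent to $\lambda$ modulo $e$. For a unit $c$ modulo $\ell$, write $c^{-\lambda}=(c^{-\lambda_1},\dots,c^{-\lambda_r})\in\Gamma$. Then
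\begin{equation}
\label{eq:Rp}
R_p=\{p^{-\lambda}:\ p\in P(\lambda,\langle p\rangle)\}\qquad(p\nmid\ell).
\end{equation}

\noindent\underline{Claim 2.} One can decide whether $P(\lambda,C)$ is finite, and list it if so. \emph{Proof.} By part 2 of Theorem \ref{thm:ax}, it suffices to express membership by one sentence that is independent of $p\nmid\ell$. The condition on $D_p(w)$ says that there are a uniformizer $\varpi$, units $u_i$, nonzero elements $s_i$, and a tuple $z$ such that $(u_i\varpi^{\lambda_i}s_i^e)_i\cdot\Phi_w(z)$ has integral coordinates. This is a first-order sentence. Next, $p$ lies in a subgroup $C'\le(\Z/\ell)^\times$ iff the fixed field of $C'$ in the $\ell$th cyclotomic field embeds in $\Q_p$. That holds iff a fixed polynomial has a root in $\Q_p$. The condition $\langle p\rangle=C$ is a Boolean combination of these.
\medskip

Let $\Sigma$ consist of the primes dividing $\ell$ and the members of all the finite sets $P(\lambda,C)$. Let $\Gamma_\infty\le\Gamma$ be generated by the elements $c^{-\lambda}$ with $c\in C$ and $P(\lambda,C)$ infinite.
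\medskip

\noindent\underline{Claim 3.} $R=\Gamma_\infty\prod_{p\in\Sigma}R_p$. \emph{Proof.} For $p\notin\Sigma$ we have $R_p\subset\Gamma_\infty$ by \eqref{eq:Rp}. This gives one inclusion. If $P(\lambda,C)$ is infinite, then infinitely many of its primes share a residue $c$ modulo $\ell$, and $c$ generates $C$. Each such prime can contribute the factor $c^{-\lambda}$. These factors generate the finite group $\Gamma_\infty$. So every element of $\Gamma_\infty$ is a product of contributions from distinct primes outside $\Sigma$, while the remaining primes outside $\Sigma$ contribute $1$.
\medskip

The three claims compute $R$, and prove decidability.

To compute the distance, let $S$ contain the critical values of $f$ and $g$. An interleaving is determined by its components $\alpha_s,\beta_s$ for $s\in S$. Their targets, and the equations they satisfy, depend on $\e$ only through the truth values of $s'\le s+\e$ and $s'\le s+2\e$, for $s,s'\in S$. Hence $d_I(f,g)$ is the least number of the form $|s-s'|$ or $|s-s'|/2$ at which an interleaving exists, and is infinite if there is none. Test these finitely many numbers.
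\end{proof}

\section{Lower bounds}
\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:limits}, part 1]
The following problem is NP-complete \cite{BBK}. Given $P,P'\subset\{1,\dots,n\}^2$, decide whether some $A\in GL_n(\F_2)$ vanishes at the positions in $P$ while $A^{-1}$ vanishes at the positions in $P'$.

Let $f$ and $g$ be zero for $t<0$. For $t\ge0$ let them be the increasing families of lattices
\[
f_t=\bigoplus_j2^{-\varphi_j(t)}\Z,\qquad g_t=\bigoplus_i2^{-\psi_i(t)}\Z
\]
in $\Q^n$. All exponents start at $0$. There is one round for each element of $P$ and one for each element of $P'$, centered at the times $T=10,20,\dots$. Every exponent increases by $1$ in each round. In the round for $(i,j)\in P$, the exponent $\varphi_j$ increases at $T-1$ and the other $\varphi$ at $T+1$; the exponent $\psi_i$ increases at $T+2$ and the other $\psi$ at $T$. For $(i,j)\in P'$, exchange the roles of $\varphi$ and $\psi$. These diagrams have polynomial size.

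Let $1\le\e<3$. The maximum over $t\ge0$ of $\varphi_j(t)-\psi_i(t+\e)$ is $1$ if $(i,j)\in P$, and $0$ otherwise. So the maps $f\to g[\e]$ are the integer matrices with even entries on $P$. Likewise the maps $g\to f[\e]$ are those with even entries on $P'$. Such a pair is an interleaving iff the matrices are mutually inverse. Reduction $GL_n(\Z)\to GL_n(\F_2)$ is onto, since elementary matrices generate the target. Hence $d_I(f,g)\le1$ if the instance is solvable, and $d_I(f,g)\ge3$ otherwise.
\end{proof}

\begin{lemma}
\label{lem:retract}
Let $\iota:H\to G$ be a morphism, and suppose that every endomorphism of $H$ with a right inverse is invertible. Let $f=H_{[0,4)}$. Let $g$ equal $H$ on $[0,2)$, equal $G$ on $[2,4)$, and vanish elsewhere, with transition map $\iota$. Then $d_I(f,g)\le1$ if $\iota$ has a left inverse, and $d_I(f,g)\ge2$ otherwise.
\end{lemma}
\begin{proof}
Suppose that $\kappa\iota=1$. Let $\alpha_t$ be the identity on $[0,1)$ and $\iota$ on $[1,3)$. Let $\beta_t$ be the identity on $[0,2)$ and $\kappa$ on $[2,3)$. Extended by zero, these maps form a $1$-interleaving.

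Conversely, take an $\e$-interleaving with $\e<2$. Then $\beta_\e\alpha_0=1_H$, so $\beta_\e$ is invertible. Naturality gives $\beta_2\iota=\beta_\e$. Thus $\beta_\e^{-1}\beta_2$ is a left inverse of $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}, part 2]
Let $H$ be the integer Heisenberg group, whose surjective endomorphisms are invertible. It is undecidable whether a finite system of equations has a solution in $H$ \cite{DLS}. Given a system, form $G$ by adjoining the variables to $H$, imposing the equations, and killing all triple commutators. Left inverses of $H\to G$ correspond to solutions. Apply Lemma \ref{lem:retract}.

For spaces take $H=S^2$, whose self-maps with a right homotopy inverse have degree $\pm1$. It is undecidable whether a simplicial map $A\to S^2$ extends over a finite complex $X\supset A$, and in the instances constructed in \cite{Extend} both $A$ and $X$ are simply connected. Let $G$ be the union of $X$ with the mapping cylinder of $A\to S^2$. It is simply connected, and $S^2\subset G$ has a left homotopy inverse iff the extension exists. Apply Lemma \ref{lem:retract} again.
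\end{proof}

\section{Saecular stability}
\label{sec:stability}

Let $\E$ be p-exact or $\Grp$. We use the Noether isomorphisms, the identity $\phi(A\wedge\phi^{-1}B)=\phi A\wedge B$, and the modular law $(A\vee K')\wedge K=(A\wedge K)\vee K'$ for normal subobjects $K'\le K$. In a p-exact category all subobjects are normal; see \cite{Gra} for these facts.

\subsection{Indices and labels}

By a \emph{refinement monoid} we mean a commutative monoid $M$ with two properties. First, $a+b=0$ implies $a=b=0$. Second, whenever $a_1+a_2=b_1+b_2$, some $2\times2$ matrix over $M$ has row sums $a_i$ and column sums $b_j$. The same then holds for sums of any finite length, by induction.

\begin{definition}
An \emph{index} assigns an element $[A:B]$ of a refinement monoid to each pair of subobjects $B\le A$, so that
\begin{enumerate}
\item[(I1)] $[A:A]=0$ and $[A:C]=[A:B]+[B:C]$;
\item[(I2)] $[\phi A:\phi B]=[A:B]$ whenever $A\wedge\Ker\phi\le B$;
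\item[(I3)] $[B\vee K:B]=[K:B\wedge K]$ whenever $K$ is normal.
\end{enumerate}
\end{definition}

Fix an index, a diagram $f$, and parameters $b\le t<d\le\infty$. Inside $f_t$ put $I_s=\Img f(s\le t)$ and $K_s=\Ker f(t\le s)$, with $K_\infty=f_t$. The saecular factor of $[b,d)$ \cite{GH} has, at time $t$, the numerator and denominator that appear in
\[
\mu_f(b,d)=\bigl[\,I_b\wedge K_d:(I_{b^-}\wedge K_d)\vee(I_b\wedge K_{d^-})\,\bigr].
\]
For $t\le t'<d$, the map $f(t\le t')$ carries this pair onto the corresponding pair at $t'$, and its kernel lies in $K_{d^-}$. By (I2), the index does not depend on $t$. Taking $t=d^-$ gives the first formula below. Taking $t=b$, and using (I3) and the modular law, gives the second.
\begin{align}
\mu_f(b,d)&=[\,I_b\wedge K_d:I_{b^-}\wedge K_d\,]&&\text{in }f_{d^-},\label{eq:late}\\
\mu_f(b,d)&=[\,I_{b^-}\vee K_d:I_{b^-}\vee K_{d^-}\,]&&\text{in }f_b.\label{eq:early}
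\end{align}

Let $\mu,\nu$ be finitely supported functions from bars to $M$. A \emph{plan} from $\mu$ to $\nu$ is a finite family of triples $(x_k,y_k,z_k)$, with $x_k,y_k$ points and $z_k\in M$, such that
\[
\mu(x)=\sum_{x_k=x}z_k,\qquad \nu(x)=\sum_{y_k=x}z_k
\]
for every bar $x$. Nothing is required at other points. The plan has \emph{displacement in} $\Omega\subset\R^2$ if $y_k\in x_k+\Omega$ for all $k$.

\begin{lemma}
\label{lem:glue}
Suppose that $\Omega$ and $\Omega'$ contain $0$. Plans from $\mu$ to $\nu$ and from $\nu$ to $\nu'$, with displacements in $\Omega$ and $\Omega'$, yield a plan from $\mu$ to $\nu'$ with displacement in $\Omega+\Omega'$.
\end{lemma}
\begin{proof}
At a bar $y$, the weights arriving in the first plan and those leaving in the second both sum to $\nu(y)$. Refine these two sums by a matrix. Each entry gives a triple from the source of its row to the target of its column. Keep unchanged the triples of the first plan whose target is not a bar, and those of the second whose source is not a bar.
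\end{proof}

\subsection{Two flags}

A \emph{flag} is an increasing step function $t\mapsto A_t$ from $\R$ to the subobjects of a fixed object, with finitely many steps, each closed on the left. Its \emph{jumps} are $\partial A(t)=[A_t:A_{t^-}]$. The Schreier refinement theorem does not apply to two flags of non-normal subgroups. The following lemma takes its place.

\begin{lemma}
\label{lem:flags}
Let $A,B$ be flags with $A_t\le B_t\le A_{t+\eta}$ for all $t$. There are finitely many triples $(s_k,t_k,z_k)$, with $s_k-\eta\le t_k\le s_k$, such that $\partial A(t)=\sum_{s_k=t}z_k$ and $\partial B(t)=\sum_{t_k=t}z_k$ for all $t$.
\end{lemma}
\begin{proof}
For $0\le\theta\le\eta$ put $C^\theta_t=B_t\wedge A_{t+\theta}$. Then $C^0=A$ and $C^\eta=B$. The flag $C^\theta$ can change only at the breakpoints of $B$, and at those of $A$ shifted by $-\theta$. Cut $[0,\eta]$ at the finitely many $\theta$ where two of these times meet.

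On one resulting interval $[\theta',\theta'']$, number the times as $t_1(\theta)\le\dots\le t_n(\theta)$. There is a fixed chain $C_0\le\dots\le C_n$ such that $C^\theta_t=C_l$ for $l=\#\{i:t_i(\theta)\le t\}$. By (I1), the triples
\[
\bigl(t_l(\theta'),\ t_l(\theta''),\ [C_l:C_{l-1}]\bigr)
\]
carry $\partial C^{\theta'}$ to $\partial C^{\theta''}$. Each moves to the left by $0$ or by $\theta''-\theta'$. Compose these families by Lemma \ref{lem:glue}, identifying $t$ with the bar $(t,\infty)$.
\end{proof}

\subsection{Quotients and subdiagrams}

\begin{lemma}
\label{lem:epi}
Let $q:f\to h$ be an epimorphism with $\Ker q_t\le\Ker f(t\le t+\eta)$ for all $t$. There is a plan from $\mu_f$ to $\mu_h$ with displacement in $\{0\}\times[-\eta,0]$.
\end{lemma}
\begin{proof}
Fix a critical value $b$ of $f$ or $h$, and let $I=\Img(f_{b^-}\to f_b)$. Define flags in $f_b$ by $A_t=B_t=I$ for $t<b$, and
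\[
A_t=I\vee\Ker(f_b\to f_t),\qquad B_t=I\vee\Ker(f_b\to h_t)\qquad(t\ge b).
\]
The hypothesis gives $A_t\le B_t\le A_{t+\eta}$. For finite $d>b$, formula \eqref{eq:early} gives $\partial A(d)=\mu_f(b,d)$. Together with (I2) for $q_b$, it also gives $\partial B(d)=\mu_h(b,d)$. Apply Lemma \ref{lem:flags}, and use the triples $((b,s_k),(b,t_k),z_k)$.

The two flags agree for large $t$. Hence $\mu_f(b,\infty)=[f_b:A_{\infty^-}]=\mu_h(b,\infty)$, and this weight need not move. Take the union over $b$.
\end{proof}

\begin{lemma}
\label{lem:mono}
Let $h\le g$ be a subdiagram with $\Img g(t\le t+\eta)\le h_{t+\eta}$ for all $t$. There is a plan from $\mu_h$ to $\mu_g$ with displacement in $[-\eta,0]\times\{0\}$.
\end{lemma}
\begin{proof}
Let $d$ be $\infty$ or a critical value of $g$ or $h$. Put $K=\Ker(g_{d^-}\to g_d)$, where $g_\infty=0$. Define flags in $K$ by $A_t=B_t=K$ for $t\ge d$, and
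\[
A_t=K\wedge\Img(h_t\to g_{d^-}),\qquad B_t=K\wedge\Img(g_t\to g_{d^-})\qquad(t<d).
\]
Again $A_t\le B_t\le A_{t+\eta}$. For $b<d$, formula \eqref{eq:late} gives $\partial A(b)=\mu_h(b,d)$ and $\partial B(b)=\mu_g(b,d)$. Apply Lemma \ref{lem:flags}, use the triples $((s_k,d),(t_k,d),z_k)$, and take the union over $d$.
\end{proof}

\begin{theorem}
\label{thm:index}
For every index, an $\e$-interleaving of $f$ and $g$ yields a plan from $\mu_f$ to $\mu_g$ with displacement in $[-\e,\e]^2$.
\end{theorem}
\begin{proof}
The image $h$ of $\alpha:f\to g[\e]$ is constructible. Since $\beta\alpha=\sigma_f$, the map $f\to h$ satisfies Lemma \ref{lem:epi} with $\eta=2\e$. Since $\alpha\beta=\sigma_g$, the inclusion $h\le g[\e]$ satisfies Lemma \ref{lem:mono} with $\eta=2\e$. Lemma \ref{lem:glue} gives a plan from $\mu_f$ to $\mu_{g[\e]}$ with displacement in $[-2\e,0]^2$. Translate every target point by $(\e,\e)$.
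\end{proof}

\appendix

\section{Proof of Theorems \ref{thm:main}, \ref{thm:stability}, and \ref{thm:largest}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:arithmetic}, it suffices to check that both categories are arithmetic. Once the distance is known to be finite, an optimal interleaving is found by enumeration.

For $\Ab$ take $A_\Q=A\otimes\Q$. The required computations are integer linear algebra.

For the stable homotopy category take reduced rational homology. The first condition is Serre's theorem on stable homotopy groups, extended to finite complexes by induction on cells. For the second we use \cite{Maps}. If $Y$ is $(k-1)$-connected, $k\ge2$, and $\dim X\le2k-2$, then one can compute the abelian group $[X,Y]$ and the class of any given simplicial map. Apply this to sufficiently high suspensions. Search through subdivisions of the source until the simplicial maps generate the group; the search ends by simplicial approximation. This gives a presentation whose generators are actual maps. Their action on homology can be computed. Identities and composites can be expressed in these generators by the same algorithm, after passing to a common suspension and subdivision.
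\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
We exhibit an index whose plans with displacement in $[-\e,\e]^2$ are the $\e$-matchings. Theorem \ref{thm:index} then applies.

Let $\E$ be p-exact. Equivalence of families is transitive by the Schreier refinement theorem, which follows from modularity and the Noether isomorphisms. The classes form a commutative monoid $M$ under disjoint union, and only families of zero objects represent $0$. Suppose that $a_1+a_2=b_1+b_2$. Each factor of a common refinement comes from one $a_i$ and one $b_j$, and sorting the factors in this way gives the required matrix. Let $[A:B]$ be the class of $A/B$. Axiom (I1) holds by construction, and (I2) and (I3) are Noether isomorphisms.

For $\Grp$, let $M$ be the nonzero cardinals under multiplication, and let $[A:B]$ be the number of cosets. The three axioms are standard. Refinement of $a_1a_2=b_1b_2$ follows from unique factorization when the product is finite. Otherwise we may assume that $a_1=b_1$ is the largest of the four, and use the matrix $\left(\begin{smallmatrix}a_1&b_2\\a_2&1\end{smallmatrix}\right)$.
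\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largest}]
Lemma \ref{lem:glue} gives the triangle inequality for $\dsae$. Let $d'\le d_I$ be another pseudometric that depends only on the labels.

Let $\E$ be abelian. Labels commute with direct sums, so each barcode is that of a direct sum of diagrams $A_{[b,d)}$. Take one summand and a subobject $B\le A$. Let $h$ equal $B$ on $[b-\delta,b)$ and $A$ on $[b,d)$. It is $\delta$-interleaved with $A_{[b,d)}$. It has the same labels as $B_{[b-\delta,d)}\oplus(A/B)_{[b,d)}$, which is $\delta$-interleaved with $(B\oplus A/B)_{[b,d)}$. Keep the other summands fixed and let $\delta\to0$. This shows that replacing a label $A$ by $B\oplus A/B$ costs nothing in $d'$. By repetition, diagrams with equivalent labels are at $d'$-distance zero.

Now take an $\e$-matching $(x_k,y_k,Z_k)$ of $f$ and $g$. The diagrams $\bigoplus_k(Z_k)_{x_k}$ and $\bigoplus_k(Z_k)_{y_k}$ are $\e$-interleaved by standard maps. Their labels are equivalent to those of $f$ and $g$, so $d'(f,g)\le\e$. For $\Grp$, give each set $Z_k$ an abelian group structure. The same two direct sums then have the coset barcodes of $f$ and $g$, and again $d'(f,g)\le\e$.

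It remains to compute $\dsae$ for $\Ab$. The labels are obtained from \eqref{eq:late} in polynomial time, by Hermite and Smith normal forms \cite{KB}. A finite group is determined up to equivalence by its order. An infinite one is determined by its rank, because $\{\Z\}$ is equivalent to $\{\Z,\Z/n\}$. Call a bar with finite label \emph{exempt} if it has length at most $2\e$, or lies within $\e$ of a bar with infinite label in the other barcode. An $\e$-matching exists iff
\begin{enumerate}
\item the barcodes of ranks have an ordinary $\e$-matching; and
\item for each prime $p$, the composition factors $\Z/p$ of the finite labels have a partial matching within distance $\e$ that covers those of all nonexempt bars.
\end{enumerate}
For necessity, take ranks in the first case. In the second, keep the triples that join two bars with finite labels. For sufficiency, combine these matchings, and send each remaining factor $\Z/p$ to the diagonal or to a nearby infinite label, which absorbs it.

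Each condition is a network flow problem with integer upper and lower bounds. No factoring is needed. Use greatest common divisors to write all the orders as products of powers of pairwise coprime integers. The problems for the primes dividing one of these integers are positive multiples of a single flow problem, and so have the same answer. Finally, only $0$, differences of endpoints, and half-lengths of bars need be tested as values of $\e$.
\end{proof}

\end{document}
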